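\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PL}{\textsc{Polytree Learning}\xspace}
\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Pot}{\mathcal{P}_{\Fa}}
\DeclareMathOperator{\score}{score}

\title{On Polytree Learning as a Spanning Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polytree is a Bayesian network structure obtained by orienting the edges of
a forest. In \PL, each of $n$~variables assigns scores to its possible parent
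sets, and one seeks a polytree of largest total score. Gr\"uttemeier,
Komusiewicz, and Morawietz proved that $3^n\cdot|I|^{\Oh(1)}$~time suffices
for an instance of size~$|I|$. We give a simpler, self-contained proof. We
choose the parent sets and an undirected spanning tree independently of each
other, charge a large deposit for every arc, and refund one deposit for every
tree edge that carries an arc. The deposits are fully refunded only for
polytrees, and the best choice is found by one recurrence without any
feasibility test. The same observation reduces \PL to \ST with $n$~terminals.
Hence, the running time $(2+\varepsilon)^n\cdot|I|^{\Oh(1)}$, recently
obtained for parent sets of constant size, is achievable for parent sets of
any size.
\end{abstract}

\section{Introduction}
Bayesian networks describe a joint distribution by letting each variable
depend on its parents in a directed acyclic graph (DAG). In score-based
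learning, the data determine a local score for every variable and parent set,
and the goal is a DAG that maximizes the sum of the local scores. Since
inference in an arbitrary network is intractable, it is common to restrict the
shape of the DAG. A classic restriction is to \emph{polytrees}, the
orientations of forests, which support efficient inference~\cite{Pearl88}. If
every variable may have only one parent, then learning is a spanning tree or
branching computation, an insight that goes back to Chow and Liu~\cite{CL68}.
With two parents per variable, \PL is already NP-hard~\cite{D99}. We show that
the spanning tree viewpoint nevertheless gives a very short route to exact
algorithms for the general problem.

\paragraph{Related Work.}
Gaspers et al.~\cite{GKLOS15} asked whether one can do significantly better
than enumerating all directed trees on the $n$~variables. Gr\"uttemeier,
Komusiewicz, and Morawietz~\cite{GKM21} answered this with a
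$3^n\cdot|I|^{\Oh(1)}$-time algorithm. Their table is indexed by a sink, its
parent set, a further vertex set, and a position in the parent set. It is
filled by two recurrences, the main one gluing polytrees at a shared vertex.
The correctness proof is omitted there.

Harviainen, Sommer, and Sorge~\cite{HSS26} gave a second proof of this bound.
They first reduce to connected polytrees by adding a vertex and doubling the
lists of parent sets. They then grow a polytree one parent set at a time,
recording which vertices are present and which of them have chosen their
parents. Correctness is shown by two inductions with two cases each, one of
them along a depth-first search of an optimal solution. By choosing this
search carefully, they also obtain the running time
$(2+\varepsilon)^n\cdot|I|^{\Oh(1)}$ when all parent sets have constant size.

\paragraph{Our Results.}
We reprove the $3^n\cdot|I|^{\Oh(1)}$ bound at full strength: the algorithm is
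deterministic, parent sets may have any size, and scores are encoded in
binary. In both earlier proofs, every partial solution is a polytree. One must
therefore design steps that never close a cycle and then show that these steps
generate every polytree. We avoid both tasks by moving acyclicity into the
objective function, where it is verified once, by counting arcs
(Lemma~\ref{lem:deposit}). The algorithm then needs only the fact that a tree
with at least two vertices consists of two trees joined by an edge. There is
no reduction to connected polytrees, no ordering of vertices or parents, and
no case distinction. The entire proof is in Section~\ref{sec:vertices} and
relies on no cited result.

The reformulation also yields more than the original theorem. In
Section~\ref{sec:steiner}, we read it as a reduction to \ST with
$n$~terminals. Known algorithms for that problem then remove the bound on the
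parent set size from the $(2+\varepsilon)^n\cdot|I|^{\Oh(1)}$-time result
of~\cite{HSS26}. They also give $2^n\cdot|I|^{\Oh(1)}$~time for polynomially
bounded scores, and single-exponential time with polynomial space.

To the best of our knowledge, Lemma~\ref{lem:deposit} and the resulting link
to \ST are new. The other ingredients are standard. Enforcing a constraint by
a large penalty is folklore. The problem we arrive at is a vertex-weighted
form of the generalized minimum spanning tree problem~\cite{MLT95}, and we
solve it with the usual subset recurrence for rooted trees, familiar from
Steiner trees~\cite{DW71} and color coding~\cite{AYZ95,SIKS06}.

\section{Preliminaries}

\paragraph{Notation.}
For a directed graph~$(N,A)$, we write $P^A_v:=\{u\mid(u,v)\in A\}$ for the
\emph{parent set} of~$v$. The arc~$(u,v)$ \emph{lies on} the edge~$\{u,v\}$.
The \emph{skeleton} of~$(N,A)$ is the undirected graph~$(N,E_A)$, where~$E_A$
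consists of the edges on which some arc of~$A$ lies. A \emph{polytree} is a
DAG whose skeleton is a forest. Equivalently, it arises from a forest by
giving each edge exactly one direction. For a statement~$X$, we let $[X]:=1$
if~$X$ holds and $[X]:=0$ otherwise.

\paragraph{Problem Definition.}
We use the formulation of~\cite{GKM21}. Every vertex~$v$ of a nonempty set~$N$
has a \emph{local score} $f_v\colon 2^{N\setminus\{v\}}\to\mathbb{N}_0$, and
$\score(A):=\sum_{v\in N}f_v(P^A_v)$.

\begin{center}
\begin{minipage}{.9\linewidth}
\PL\\
\textbf{Input}: A triple $I=(N,\Fa,t)$, where $\Fa=\{f_v\mid v\in N\}$ and
$t\in\mathbb{N}_0$.\\
\textbf{Question}: Does some polytree~$(N,A)$ satisfy $\score(A)\ge t$?
\end{minipage}
\end{center}
We call such a set~$A$ a \emph{solution} and put $n:=|N|$.

\paragraph{Solution Structure and Input Representation.}
The input lists only the nonzero values~$f_v(P)$, each together with~$P$.
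Numbers are written in binary, and~$|I|\ge n$ is the length of the encoding.
The \emph{potential parent sets} of~$v$ are the members of
$\Pot(v):=\{P\mid f_v(P)>0\}\cup\{\emptyset\}$, and
$\delta_\Fa:=\max_{v\in N}|\Pot(v)|\le|I|$. Deleting all arcs into a vertex
whose parent set has score zero turns a solution into a solution. Thus, every
yes-instance has a solution that uses only potential parent sets.

\section{Parameterization by the Number of Vertices}\label{sec:vertices}
We first replace the polytree constraint by deposits and then optimize without
it. Fix an instance $I=(N,\Fa,t)$. The deposit is
\[
  M:=1+\sum_{v\in N}\ \max_{P\in\Pot(v)}f_v(P),
\]
which exceeds the score of every arc set and has $\Oh(|I|)$~bits.

\subsection{Labeled Trees}

\begin{definition}\label{def:labeled}
A \emph{labeled tree} on a nonempty set $S\subseteq N$ is an undirected
tree~$(S,E)$ together with a \emph{label} $P_v\in\Pot(v)$ for each $v\in S$.
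Its \emph{value} is
\[
  \sum_{v\in S}\bigl(f_v(P_v)-M\cdot|P_v|\bigr)
  \;+\sum_{\{u,v\}\in E}M\cdot[\,u\in P_v\text{ or }v\in P_u\,].
\]
\end{definition}

Any tree may be combined with any labels. In particular, the labels need not
be subsets of~$S$, and they may describe a graph with cycles.

\begin{lemma}\label{lem:deposit}
The instance~$I$ is a yes-instance if and only if some labeled tree on~$N$ has
value at least~$t$.
\end{lemma}

\begin{proof}
Consider a labeled tree~$(N,E)$, and let $A:=\{(u,v)\mid v\in N,\ u\in P_v\}$
be the arc set described by its labels. By Definition~\ref{def:labeled}, its
value is
\[
  \score(A)-M\cdot\Delta,\qquad\text{where }\Delta:=|A|-|E_A\cap E|.
\]
The integer~$\Delta$ is nonnegative, and it is zero exactly when the arcs
of~$A$ lie on pairwise different edges of~$E$.

$(\Rightarrow)$ Take a solution~$A$ that uses only potential parent sets.
Label each~$v$ with~$P^A_v$, and extend the forest~$(N,E_A)$ arbitrarily to a
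tree~$(N,E)$. Then $\Delta=0$, so the value is $\score(A)\ge t$.

$(\Leftarrow)$ If the value is at least $t\ge0$, then $\score(A)<M$ forces
$\Delta=0$. Hence,~$(N,A)$ is an orientation of a subforest of~$(N,E)$, that
is, a polytree, and $\score(A)\ge t$.
\end{proof}

\subsection{An FPT Algorithm}

\begin{theorem}[\cite{GKM21}]\label{thm:main}
There is a $3^n\cdot|I|^{\Oh(1)}$-time algorithm for \PL.
\end{theorem}

\begin{proof}
For $v\in S\subseteq N$ and $P\in\Pot(v)$, let $T[S,v,P]$ be the largest value
of a labeled tree on~$S$ in which~$v$ has label~$P$. By
Lemma~\ref{lem:deposit}, it suffices to test whether some entry $T[N,v,P]$ is
at least~$t$. We have $T[\{v\},v,P]=f_v(P)-M\cdot|P|$ and, for $|S|\ge2$,
\[
  T[S,v,P]=\max_{\substack{u\in C\subseteq S\setminus\{v\}\\ Q\in\Pot(u)}}
  \Bigl(T[S\setminus C,v,P]+T[C,u,Q]+M\cdot[\,u\in P\text{ or }v\in Q\,]\Bigr).
\]

\textit{Correctness.} Deleting an edge~$\{u,v\}$ at~$v$ splits a labeled tree
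on~$S$ into labeled trees on sets $C\ni u$ and $S\setminus C\ni v$.
Conversely, joining any two such labeled trees by the edge~$\{u,v\}$ gives a
labeled tree on~$S$. The value of the whole is the sum of the values of the
two parts plus the term for this edge.

\textit{Running time.} We fill the table in order of increasing~$|S|$. There
are~$3^n$ pairs $C\subseteq S\subseteq N$, so we evaluate at most
$3^n\cdot(n\delta_\Fa)^2$ terms in total. Each has absolute value at
most~$n^2M$ and is therefore computed in $|I|^{\Oh(1)}$~time.
\end{proof}

The table has at most $2^n\cdot n\delta_\Fa$ entries. Tracing back a largest
entry $T[N,v,P]$ yields labels that are the parent sets of an optimal
polytree.

\section{Steiner Trees and Faster Algorithms}\label{sec:steiner}
We now draw further consequences from Lemma~\ref{lem:deposit}; they are not
needed for Theorem~\ref{thm:main}. In \ST, one is given a connected undirected
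graph with positive integer edge costs, a set of \emph{terminal} vertices, and
an integer~$b$. The question is whether some subtree of cost at most~$b$
contains all terminals. We express the choice of a label by the standard
device of attaching a terminal to a group of vertices with expensive
edges~\cite{DVV04}.

\begin{theorem}\label{thm:reduction}
An instance of \PL with $n\ge2$ can be transformed in polynomial time into an
equivalent instance of \ST with $n$~terminals and edge costs at most~$3nM$.
\end{theorem}

\begin{proof}
The terminals are the elements of~$N$. For each $v\in N$ and $P\in\Pot(v)$,
there is one further vertex~$(v,P)$. With $K:=2nM+1$, we join
\begin{itemize}
\item $v$ and $(v,P)$ by an edge of cost $K-(f_v(P)-M\cdot|P|)$, and
\item $(v,P)$ and $(u,Q)$, where $u\ne v$, by an edge of cost
  $K-M\cdot[\,u\in P\text{ or }v\in Q\,]$.
\end{itemize}
This graph is connected, and all costs lie between $K-M>0$ and~$3nM$. We set
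$b:=(2n-1)K-t$.

\textit{Correctness.} A subtree that contains all terminals contains a
neighbor~$(v,P_v)$ of each terminal~$v$, so it has at least~$2n$ vertices. If
it has more, then it has at least~$2n$ edges and costs at least
$2n(K-M)=(2n-1)K+1>b$. If it has exactly~$2n$ vertices, then the terminals are
leaves, and removing them leaves a tree on the~$n$ vertices~$(v,P_v)$. This is
a labeled tree on~$N$, and every labeled tree on~$N$ arises in this way. The
cost of the subtree is $(2n-1)K$ minus the value of the labeled tree. The
equivalence now follows from Lemma~\ref{lem:deposit}.
\end{proof}

We combine the reduction with three published algorithms.

\begin{theorem}[\cite{MRR06,BHKK07,FKLPS19}]\label{thm:steiner}
An instance of \ST with $k$~terminals, edge costs in $\{1,\dots,W\}$, and
encoding length~$L$ can be solved
\begin{enumerate}
\item[a)] in $(2+\varepsilon)^k\cdot L^{\Oh(1)}$ time for every fixed
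  $\varepsilon>0$, where the degree of the polynomial depends
  on~$\varepsilon$~\cite{MRR06},
\item[b)] in $2^k\cdot W\cdot L^{\Oh(1)}$ time~\cite{BHKK07}, and
\item[c)] in $7.97^k\cdot L^{\Oh(1)}$ time using $L^{\Oh(1)}$
  space~\cite{FKLPS19}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:faster}
With no restriction on the size of the parent sets, \PL can be solved
\begin{enumerate}
\item[a)] in $(2+\varepsilon)^n\cdot|I|^{\Oh(1)}$ time for every fixed
  $\varepsilon>0$,
\item[b)] in $2^n\cdot M\cdot|I|^{\Oh(1)}$ time, and
\item[c)] in $7.97^n\cdot|I|^{\Oh(1)}$ time using $|I|^{\Oh(1)}$ space.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Otherwise, apply Theorem~\ref{thm:steiner} to the
instance from Theorem~\ref{thm:reduction}, for which $k=n$, $W\le3nM$, and
$L=|I|^{\Oh(1)}$.
\end{proof}

\section{Conclusion}
Once every arc pays a deposit that only a tree edge can refund, \PL becomes a
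spanning tree problem with a choice of label at each vertex, and the
$3^n\cdot|I|^{\Oh(1)}$ bound follows from splitting a tree at an edge. In
Corollary~\ref{cor:faster}, approaching base~$2$ has a price: in~a) the degree
of the polynomial depends on~$\varepsilon$, and in~b) the running time depends
on the magnitude of the scores. We leave open whether
$2^n\cdot|I|^{\Oh(1)}$~time is possible for arbitrary scores in binary
encoding.

\end{document}
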